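# Exact boundaries and universal scaling of the intermediate phase of spin-1 lattice gases with random interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the bilinear-biquadratic chain describing spin-1 bosons in the unit-filling Mott insulator, with a spin-dependent interaction uniformly distributed in $[U_{2C}-\eta,U_{2C}+\eta]$. Simulations of short chains at $\eta=0.1$ indicated a disordered ferromagnet for $-0.051\lesssim U_{2C}\lesssim0.073$. We prove, for every disorder strength, that nearly saturated ferromagnetic bonds coexist with antiferromagnetic ones precisely when $|U_{2C}|<\eta$. For weak disorder we then derive the ground state, with the thermodynamic limit allowed to be taken first. The first-order transition is rounded on the scale $U_{2C}\sim\eta^{4/3}$, and the correlations are those of a unique random profile varying over $\eta^{-2/3}$ sites. In this scaling limit the spin glass order parameter is strictly positive, and ferromagnetic order coexists with transverse nematic order. The scaling functions obey an exact sum rule and have explicit tails.

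## I. INTRODUCTION

Spin-1 atoms in a deep optical lattice form a Mott insulator. At one atom per site their spins are governed by a bilinear-biquadratic Hamiltonian [1]. In a clean chain, the sign of the spin-dependent interaction $U_2$ selects either a saturated ferromagnet or a singlet ground state. A first-order transition separates the two at $U_2=0$.

McAlpine, Paganelli, Ciuchi, Sanpera and De Chiara [2] asked what happens when $U_2$ varies randomly from site to site. They used the density matrix renormalization group on up to 48 sites, at one disorder strength. They found an intermediate regime with partial magnetization, a finite density of domain walls and a nonzero Edwards-Anderson (EA) parameter. They conjectured that it is the large-spin phase of strong-disorder renormalization [3–5]. A related chain, with Heisenberg couplings of random sign, has since been studied by spin-wave theory and numerically [6].

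Rigorous information is scarcer. Perron-Frobenius arguments give the total spin when the interaction has a fixed sign [7,8], but they fail for mixed signs. Disorder is known to round first-order quantum transitions in one dimension [9]. That theorem gives neither the width of the rounding nor the state inside the rounded region.

In this paper we locate the intermediate regime exactly, for every disorder strength. For weak disorder we reduce the quantum ground state, with a proof, to a classical problem in a white-noise potential. This establishes the disordered ferromagnet of Ref. [2] as a scaling limit and determines its order parameters as functions of a single variable. The classical problem is an XY chain in a uniaxial random field, familiar from disorder-induced order [10] and close to the problems of Refs. [11,12].

Section II defines the model, Sec. III presents the results, and Sec. IV says what remains open. The proofs are in the Appendices.

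## II. MODEL

We take the open chain of $L$ spins derived in Ref. [2], with $U_0=1$, $u_i=U_{2i}$ and energies in units of $t^2$. Let $T_{ij}$ swap two spins, and let $\Pi_{ij}$ be three times the projector on their singlet. Then

$$\mathbf S_i\cdot\mathbf S_j=T_{ij}-\Pi_{ij},\qquad(\mathbf S_i\cdot\mathbf S_j)^2=1+\Pi_{ij}.$$

Write $T_i=T_{i,i+1}$ and $\Pi_i=\Pi_{i,i+1}$, and add a field $h\ge0$. Up to a constant, the Hamiltonian is

$$H=\sum_{i=1}^{L-1}H_i-h\sum_{i=1}^LS_{zi},\qquad H_i=a_i(1-T_i)-b_i\Pi_i,\tag{1}$$

where

$$a_i=\frac1{1+u_i}+\frac1{1+u_{i+1}},\quad b_i=2g(u_i)+2g(u_{i+1}),\quad g(u)=\frac{u}{(1-2u)(1+u)}.$$

The function $g$ is increasing on $(-1,1/2)$, and $g(u)=u+O(u^2)$.

### A. Homogeneous coupling constants

At $u_i\equiv0$ the chain is an SU(3) ferromagnet, and at zero field every uniform product state is a ground state. Up to a phase, each pure state of one spin is a rotation of exactly one of the states

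$$|\varphi\rangle=\cos\tfrac\varphi2\,|{+1}\rangle+\sin\tfrac\varphi2\,|{-1}\rangle,\qquad0\le\varphi\le\pi/2.$$

These have $\langle S_z\rangle=\cos\varphi$, so they interpolate between a ferromagnet and a nematic. In the product state $|\varphi_1\rangle|\varphi_2\rangle$,

$$\langle1-T\rangle=\sin^2\tfrac{\varphi_1-\varphi_2}2,\qquad\langle\Pi\rangle=\sin^2\tfrac{\varphi_1+\varphi_2}2.\tag{2}$$

### B. Disordered coupling constants

The $u_i$ are independent and uniform in $[U_{2C}-\eta,U_{2C}+\eta]\subset(-1,1/2)$. We write $\langle\cdot\rangle$ for the expectation in any ground state, $[\cdot]_D$ for the disorder average, and $S$ for the total spin. The magnetization and EA parameter are those of Ref. [2]:

$$m_A=\frac1L\sum_i[\langle S_{zi}\rangle]_D,\qquad q=\frac1L\sum_i\Big([\langle S_{zi}\rangle^2]_D-[\langle S_{zi}\rangle]_D^2\Big).$$

We also use the rotation-invariant correlations

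$$G_{ij}=\langle\mathbf S_i\cdot\mathbf S_j\rangle,\qquad N_{ij}=\langle T_{ij}+\Pi_{ij}\rangle-1,$$

with $G_i=G_{i,i+1}$. Here $N_{ij}$ is the quadrupolar correlation, measured from its value in a saturated ferromagnet.

## III. RESULTS

### A. Nearest-neighbor correlations and domain walls

**Theorem 1.** Let $h=0$. Statements (a)–(c) hold almost surely.

(a) If $U_{2C}\le-\eta$, then $S=L$ and $G_{ij}=1$ for all $i\ne j$.

(b) If $U_{2C}\ge\eta$, the ground state is a singlet for even $L$ and a triplet for odd $L$. Moreover, $G_{ij}\le1/2$ for all $i\neq j$.

(c) Let $|U_{2C}|<\eta$ and $0<\epsilon<1$. There is $c>0$ such that, for all large $L$, every ground state has $S\le(1-c)L$. At least $cL$ bonds have $G_i>1-\epsilon$, at least $cL$ have $G_i<0$, and $G_i$ changes sign at least $cL$ times.

(d) Fix $\eta$ and let $\delta=U_{2C}+\eta>0$ be small. There are $c_1,c_2>0$, independent of $\delta$, such that for all large $L$

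$$e^{-c_1\delta^{-1/2}\ln(1/\delta)}\le\frac1L\sum_i[1-G_i]_D\le e^{-c_2\delta^{-1/2}\ln(1/\delta)}.$$

The values of the spin in (a) and (b) follow by known methods [7,8]. Together with (c) and the bound $G_{ij}\le1/2$, they show that bonds with $G_i>1/2$ coexist with antiferromagnetic bonds exactly for $|U_{2C}|<\eta$. For the parameters of Ref. [2], this regime is $-0.1<U_{2C}<0.1$. By (d), its lower edge is an essential singularity, which is why it is hard to see in a limited number of short samples.

### B. The continuum profile

A twist of $\varphi$ over $\ell$ sites costs an energy of order $1/\ell$ and can gain one of order $\eta\sqrt\ell$ from the disorder. This Imry-Ma balance [13] suggests the length

$$\xi=\left(\frac3{16\eta^2}\right)^{1/3}.$$

By the *scaling limit* we mean

$$\eta\to0,\qquad4\xi^2U_{2C}\to\kappa\in\mathbb R,\qquad\xi^2h\to\gamma\in[0,\infty).\tag{3}$$

Let $B(x)=\kappa x+W(x)$, with $W$ a two-sided standard Brownian motion. A *profile* is a function with values in $[0,\pi/2]$ and locally square-integrable derivative. Its energy on an interval $J$ is

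$$\mathcal E_J[\varphi]=\int_J\Big(\tfrac12\varphi'^2-\gamma\cos\varphi\Big)dx-\int_J\sin^2\varphi\;dB.\tag{4}$$

The last integral is defined by integration by parts.

A *stationary pair* is a joint law of $B$ and a profile on $\mathbb R$, with $\mathbb E\int_0^1\varphi'^2<\infty$, that is invariant under simultaneous shifts of $\varphi$ and of the increments of $B$.

**Theorem 2.**

(a) For each $\lambda>0$, $\mathcal E_{[0,\lambda]}$ almost surely has a unique minimizer $\varphi_\lambda$, with free ends.

(b) Exactly one stationary pair $(B,\varphi_*)$ minimizes $\mathbb E\,\mathcal E_{[0,1]}$. The profile $\varphi_*$ is a function of $B$, and its law is continuous in $(\kappa,\gamma)$. Seen from a uniformly random point, $(B,\varphi_\lambda)$ converges in law to $(B,\varphi_*)$ as $\lambda\to\infty$.

(c) At $\gamma=0$, almost surely $\varphi_*$ is nonconstant and $0<\varphi_*(x)<\pi/2$ for all $x$.

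We define the scaling functions

$$m_*(\kappa,\gamma)=\mathbb E\cos\varphi_*(0),\qquad q_*(\kappa,\gamma)=\operatorname{Var}\cos\varphi_*(0).$$

### C. Local magnetization and correlations

The main result is that this profile determines the quantum ground state.

**Theorem 3.** Take the scaling limit (3).

(a) Let $L/\xi\to\infty$ in any manner, including $L\to\infty$ first. Choose a site $o$ uniformly at random. Let $i\ne j$ lie at deterministic offsets from $o$, with $(i-o)/\xi\to x$ and $(j-o)/\xi\to y$. Then, jointly in law for finitely many such pairs,

$$G_{ij}\to\cos\varphi_*(x)\cos\varphi_*(y),\qquad N_{ij}\to\sin\varphi_*(x)\sin\varphi_*(y).\tag{5}$$

If $\gamma>0$, then also $\langle S_{zi}\rangle\to\cos\varphi_*(x)$ in law, and

$$m_A\to m_*(\kappa,\gamma),\qquad q\to q_*(\kappa,\gamma).$$

(b) Let $h=0$ and $L/\xi\to\lambda\in(0,\infty)$, and take a ground state with $\sum_iS_{zi}=S$. Then, in law,

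$$\langle S_{zi}\rangle\to\cos\varphi_\lambda(x)\ \ \text{for }i/\xi\to x,\qquad\frac SL\to\frac1\lambda\int_0^\lambda\cos\varphi_\lambda\,dx.$$

If afterwards $\lambda\to\infty$, then $m_A\to m_*(\kappa,0)$ and $q\to q_*(\kappa,0)$.

The limit is universal. The proof applies unchanged to $u_i=U_{2C}+\eta\zeta_i$, for any bounded, independent, identically distributed $\zeta_i$ of mean zero and variance $1/3$.

### D. Spin glass order parameter in the intermediate phase

Write $m_*(\kappa)$ and $q_*(\kappa)$ for the values at $\gamma=0$. By Theorem 2(b), these are also the limits as $\gamma\downarrow0$.

**Theorem 4.**

(a) Both functions are continuous, and $m_*$ is nonincreasing. For every $\kappa$,

$$0<m_*(\kappa)<1,\qquad q_*(\kappa)>0.$$

(b) They obey the sum rule

$$q_*(\kappa)+m_*(\kappa)^2+q_*(-\kappa)+m_*(-\kappa)^2=1.$$

In particular, $q_*(0)+m_*(0)^2=1/2$.

(c) At $\gamma=0$, as $|x-y|\to\infty$, the limits in (5) have means tending to $m_*(\kappa)^2$ and $m_*(-\kappa)^2$, respectively. The mean square of the first tends to $(q_*+m_*^2)^2$.

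(d) With $c_0=4\sqrt2/3$,

$$\ln(1-m_*)\sim-c_0|\kappa|^{3/2}\quad(\kappa\to-\infty),\qquad\ln(q_*+m_*^2)\sim-c_0\kappa^{3/2}\quad(\kappa\to+\infty).$$

Thus the scaling limit has long-range ferromagnetic order with frozen random moments. It also has long-range transverse nematic order, whose strength at $\kappa$ equals the magnetization at $-\kappa$.

In the original variables the exponent in (d) is $2\sqrt2\,|U_{2C}|^{3/2}/\eta^2$. It has the form of the Lifshitz tail of a particle in white noise [14].

At $\eta=0.1$ one has $\xi\approx2.7$, and the numerical window of Ref. [2] corresponds to $-1.4\lesssim\kappa\lesssim2.1$. This agrees with a rounding width of order one in $\kappa$, although so small a $\xi$ allows only a qualitative comparison.

## IV. CONCLUSIONS

The intermediate regime has two widths. Rare regions extend it to exactly $|U_{2C}|<\eta$. For weak disorder, the order parameters vary within the narrower window $|U_{2C}|\sim\eta^{4/3}$. There the ground state converges to a disordered ferromagnet with a positive EA parameter and coexisting nematic order.

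The order of limits matters. The thermodynamic limit may come first, but we send the distance to infinity, or the scaled field to zero, after $\eta\to0$. We have not determined the order at infinite distance for fixed $\eta$, nor established random singlet order for $U_{2C}\ge\eta$.

In particular, the large-spin conjecture of Ref. [2] remains open. A large-spin phase has $S\sim\sqrt L$, whereas Theorem 3 gives an extensive spin and positive correlations on all fixed multiples of $\xi$. Any large-spin behavior must therefore set in at parametrically longer distances.

## APPENDIX A: TWO INEQUALITIES FOR SWAPS

Below, $c$ and $C$ denote positive constants that may change from line to line.

**Lemma 1.** In any state, put $k_i=\langle1-T_i\rangle$ and $v_i=\langle\Pi_i\rangle^{1/2}$. Then, for $i<j$,

$$\langle1-T_{ij}\rangle\le(j-i)\sum_{l=i}^{j-1}k_l,\tag{A1}$$

$$(v_{i+1}-v_i)^2\le12(k_i+k_{i+1}).\tag{A2}$$

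*Proof.* Inequality (A1) is the moving particle lemma [15] on a path. It follows by induction from

$$\frac{1-T_{13}}{p+1}\le\frac{1-T_{12}}p+(1-T_{23}),\qquad p>0.$$

This is immediate in the trivial and sign representations of the permutations of three objects. The remaining irreducible representation is contained in $\mathbb C^3$, where $1-T_{ij}$ has quadratic form $|w_i-w_j|^2$. There the inequality is Cauchy-Schwarz.

For (A2), purify the state to a vector $\psi$. Then $v_i=\|\Pi_i^{1/2}\psi\|$ and $v_{i+1}=\|\Pi_i^{1/2}T_{i+1}T_i\psi\|$. Now use $\|\Pi_i^{1/2}\|=\sqrt3$ and $\|(1-T_i)\psi\|^2=2k_i$. ∎

## APPENDIX B: PROOF OF THEOREM 1

**(a)** All $b_i<0$, so $H\ge0$. A zero-energy state is symmetric and has no singlet component on any pair. These are exactly the states of spin $L$.

**(b)** In the Cartesian basis $|x\rangle,|y\rangle,|z\rangle$ one has $\Pi=\sum_{\alpha,\beta}|\alpha\alpha\rangle\langle\beta\beta|$. All $b_i>0$, so the off-diagonal entries of $H$ are nonpositive.

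The connected sectors are labeled by the set $A\subset\{x,y,z\}$ of labels occurring an odd number of times, and $|A|\equiv L\pmod2$. By Perron-Frobenius, each sector has a unique lowest vector, which is positive. It overlaps the symmetrized product of the labels in $A$ with $(L-|A|)/2$ singlets. That vector has spin $|A|$, so the lowest vector has spin $|A|$ too.

A spin-2 multiplet also has members in the sector $A=\emptyset$, transforming like $x^2-y^2$. A spin-3 multiplet has members with $|A|=1$, transforming like $x^3-3xy^2$. By uniqueness these multiplets lie strictly higher, which gives the stated spins.

The normalized ground-state projector is rotation invariant and has nonnegative entries. Its two-site marginal is therefore $\alpha_0+\alpha_1T+\alpha_2\Pi$ with $\alpha_1,\alpha_2\ge0$. Positivity on antisymmetric vectors gives $\alpha_0\ge\alpha_1$, and normalization gives $9\alpha_0+3\alpha_1+3\alpha_2=1$. Hence $G_{ij}=6(\alpha_1-\alpha_2)\le1/2$.

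**(c)** Replacing the state on an interval affects only two bonds outside it. So the ground-state energy inside any interval exceeds that of any trial state by at most $C$. Fix $\delta>0$ with $[-2\delta,2\delta]$ inside the support of $u_i$.

On a run of $\ell$ sites with $u_i\le-\delta$, we have $H_i\ge c(1-\mathbf S_i\cdot\mathbf S_{i+1})$. The polarized trial state gives $\sum(1-G_i)\le C$. For large $\ell$, some bond has $G_i>1-\epsilon$.

On a run with $u_i\ge\delta$, we have

$$H_i+b_i=(a_i+b_i)(1-T_i)+b_i\,\mathbf S_i\cdot\mathbf S_{i+1}\ge b_i\,\mathbf S_i\cdot\mathbf S_{i+1}.$$

Put disjoint neighboring pairs in the state $\cos\tau|zz\rangle+\sin\tau(|xx\rangle+|yy\rangle)/\sqrt2$. The expectation of $H_i+b_i$ is $-2\sqrt2\,b_i\tau+O(\tau^2)$ within a pair and $O(\tau^2)$ between pairs. A small fixed $\tau$ gives $\sum b_iG_i\le C-c\ell$. For large $\ell$, some bond has $G_i<0$.

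Adjacent runs of the two kinds occur with positive density, by the law of large numbers. This proves the three counting statements.

Next, on sites $j=0,\dots,\ell$ with $u_j\ge\delta$, use the product state with $\varphi_j=\sin(\pi j/\ell)$. By (2), its energy is at most

$$C/\ell-c\,\delta\ell,\tag{B1}$$

with absolute constants. It joins a polarized background at no cost. Hence the ground-state energy satisfies $E_0\le-cL$.

In a state with $\sum_iS_{zi}=S$, let $p_i$ be the probability that $S_{zi}\ne1$. Then $\sum p_i\le L-S$ and $\langle\Pi_i\rangle\le3(p_i+p_{i+1})$. Thus $E_0\ge-C(L-S)$, which gives $S\le(1-c)L$.

**(d)** Here all $b_i\le5\delta$, and $1-G_i=k_i+v_i^2$. Therefore $-E_0\le5\delta\sum(1-G_i)$.

Apply (B1) to runs with $u_j\in[\delta/2,\delta]$ and $\ell=\lceil C\delta^{-1/2}\rceil$. Each gains an energy at least $c\sqrt\delta$ and has probability $(\delta/4\eta)^{\ell+1}$. This proves the lower bound.

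For the upper bound, $E_0\le0$ and $a_i-\delta\ge1$ give

$$-\delta\sum_i(1-G_i)\ge\sum_i\big(k_i-(b_i+\delta)v_i^2\big).\tag{B2}$$

Divide the bonds into blocks of length $\ell=\lfloor(288\delta)^{-1/2}\rfloor$. In a block, set $V=\sum(v_{i+1}-v_i)^2$, so that $\sum k_i\ge V/24$ by (A2). Call the block good if the set $\Gamma$ of its bonds with $b_i\le-25\delta$ has at least $\ell/2$ elements.

Since $v_i^2\le2v_j^2+2\ell V$ for any $i,j$ in the block, a good block satisfies $\sum v_i^2\le4\sum_\Gamma v_i^2+2\ell^2V$. Consequently

$$\sum(b_i+\delta)v_i^2\le6\delta\sum v_i^2-24\delta\sum_\Gamma v_i^2\le12\delta\ell^2V\le V/24.$$

Good blocks thus contribute nonnegatively to the right side of (B2). Any other block contributes at least $-18\delta\ell$.

Finally, $b_i>-25\delta$ requires $u_i\ge-C\delta$. So a block is bad with probability at most $2^\ell(C\delta)^{\ell/2}$. Averaging (B2) proves the upper bound. ∎

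## APPENDIX C: THE CONTINUUM PROBLEM

### 1. Existence

Let $\omega_J$ be the oscillation of $B$ on $J$. Integration by parts gives

$$\mathcal E_J[\varphi]\ge\tfrac14\int_J\varphi'^2-C(1+\omega_J^2),\tag{C1}$$

with $C$ uniform for bounded $|J|$ and $\gamma$. The functional is lower semicontinuous under uniform convergence of $(B,\varphi)$, so minimizers exist.

Let $E_\lambda$ be the minimum on $[0,\lambda]$, and $D_\lambda$ the minimum with $\varphi=0$ at both ends. The function $\mathbb EE_\lambda$ is superadditive. Linear interpolation to zero on two added unit intervals gives $\mathbb ED_{\lambda+2}\le\mathbb EE_\lambda+C$. Hence

$$e_*:=\lim_{\lambda\to\infty}\frac{\mathbb EE_\lambda}\lambda=\lim_{\lambda\to\infty}\frac{\mathbb ED_\lambda}\lambda\le\mathbb ED_1.\tag{C2}$$

Every stationary pair satisfies $\lambda\,\mathbb E\mathcal E_{[0,1]}=\mathbb E\mathcal E_{[0,\lambda]}\ge\mathbb EE_\lambda$. Its energy density is therefore at least $e_*$.

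Now view a minimizer on $[0,\lambda]$ from a uniformly random point. By (C1), these laws are tight as $\lambda\to\infty$. Every limit is stationary and, by Fatou's lemma, has energy density at most $e_*$. Thus stationary minimizers exist.

The number $e_*$ is Lipschitz in $(\kappa,\gamma)$, and the same compactness argument applies to converging parameters. Both convergence statements in Theorem 2(b) will therefore follow from uniqueness.

### 2. Uniqueness

We use convexity in the density, a standard device for ground states [16]. In terms of $y=\cos2\varphi$,

$$\tfrac12\varphi'^2=\frac1{16}\left(\frac{y'^2}{1+y}+\frac{y'^2}{1-y}\right),\quad\sin^2\varphi=\frac{1-y}2,\quad\cos\varphi=\sqrt{\frac{1+y}2}.$$

So $\mathcal E$ is convex in $y$. The next two arguments apply on a finite interval and, after taking expectations, to stationary pairs.

*A minimizer either has $|y|<1$ everywhere or is identically $\pm1$.* Replace $y$ by $ty$, with $t<1$. The noise and field terms increase by at most $O(1-t)$. The gradient term decreases by

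$$\frac{1-t^2}8\int_{|y|<1}\frac{y'^2}{(1-y^2)(1-t^2y^2)}\,dx.$$

Minimality and monotone convergence as $t\uparrow1$ show that $y'/(1-y^2)$ is locally square integrable on $\{|y|<1\}$. This is the derivative of $\operatorname{artanh}y$. Hence $y$ cannot reach $\pm1$ from inside at a finite distance.

*Two distinct minimizers are both constant.* In the stationary case, first couple them independently given $B$; this coupling is stationary. Their midpoint must give equality in the convexity inequality. For $\gamma>0$, strict concavity of the square root forces $y_1=y_2$. For $\gamma=0$, equality in the two gradient terms gives

$$y_1'(1\pm y_2)=y_2'(1\pm y_1).$$

Thus $y_1'=y_2'$ and $y_1'(y_1-y_2)=0$, which proves the claim.

On $[0,\lambda]$, two distinct constants have equal energy at $\gamma=0$ only if $B(\lambda)=0$. This has probability zero, and Theorem 2(a) follows.

It remains to exclude constants in the stationary problem at $\gamma=0$. A fixed nonzero bump on $[0,1]$ has a nondegenerate Gaussian energy, while the zero profile has zero energy. Hence $\mathbb ED_1<0$, and $e_*(\kappa)<0$ by (C2). The map

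$$(B,\varphi)\mapsto(-B,\pi/2-\varphi)\tag{C3}$$

gives $e_*(-\kappa)=e_*(\kappa)+\kappa$. Therefore

$$e_*(\kappa)<\min(0,-\kappa).\tag{C4}$$

Suppose a stationary minimizer were constant with positive probability. Conditioning on this shift-invariant event leaves the law of $B$ unchanged, by ergodicity. The energy is linear in the law, so the conditioned pair is again a minimizer. But constants have energy density at least

$$\lim_{\lambda\to\infty}\lambda^{-1}\mathbb E\min(0,-B(\lambda))=\min(0,-\kappa),$$

contradicting (C4).

This proves uniqueness and Theorem 2(c). Two conditionally independent copies of $\varphi_*$ agree, so $\varphi_*$ is a function of $B$. ∎

### 3. Proof of Theorem 4

**(a)–(c)** Continuity and the strict inequalities follow from Theorem 2. In particular, $q_*=0$ would make the stationary continuous profile constant.

For monotonicity, take minimizers $\varphi_1,\varphi_2$ at $\kappa_1<\kappa_2$ with the same $W$. Replacing them by their pointwise minimum and maximum, respectively, does not increase the sum of their energies. Uniqueness gives $\varphi_1\le\varphi_2$.

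The symmetry (C3) exchanges sine and cosine, which proves (b). The profile is a shift-covariant function of white noise and is therefore mixing. Together with (C3), this proves (c).

**(d)** Put $\mu=-\kappa\to\infty$ and $A_\mu(w)=\int(\frac12w'^2+\mu w^2)$. The sharp inequality $\int w^4\le3^{-1/2}\|w\|_2^3\|w'\|_2$ [17] gives

$$A_\mu(w)^2\ge2c_0\,\mu^{3/2}\int w^4,\tag{C5}$$

with equality for $w=\operatorname{sech}(\sqrt{2\mu}\,x)$. We claim that

$$\ln(-e_*)\sim-c_0\mu^{3/2}.\tag{C6}$$

For the lower bound, take a compactly supported near-optimizer $0\le w_0\le1$ of (C5) at $\mu=1$. Use the trial profile $\sin\varphi=w=\epsilon w_0(\sqrt\mu\,(x-\frac12))$. Its energy is Gaussian, with mean at most $A_\mu(w)/(1-\epsilon^2)$ and variance $\int w^4$. By (C2), $-e_*$ is at least the expected negative part of this Gaussian. Let $\mu\to\infty$, then let $\epsilon\to0$ and improve $w_0$.

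For the upper bound, fix $\chi\in C_c^\infty(0,1)$ with $\int\chi^2=1$. Put $w=\chi\sin\varphi_*$ and $\bar\mu=\mu-\frac12\int\chi'^2$. Stationarity and $|(\sin\varphi_*)'|\le|\varphi_*'|$ give

$$e_*\ge\mathbb E\Big(A_{\bar\mu}(w)-\int w^2dW\Big).\tag{C7}$$

Let $Z$ be the supremum of $\int f^2dW/A_{\bar\mu}(f)$ over nonzero $f\in H_0^1(0,1)$. Since

$$\Big|\int f^2dW\Big|\le2\|W\|_\infty\|f\|_2\|f'\|_2,$$

we have $\mathbb EZ=O(\mu^{-1/2})$. By (C5), the Gaussian variables in this supremum have variance at most $\sigma^2=(2c_0\bar\mu^{3/2})^{-1}$. The Borell-TIS inequality, $\mathbb P(Z>\mathbb EZ+r)\le e^{-r^2/2\sigma^2}$ [18], gives

$$\mathbb P(Z>1)\le e^{-(c_0-o(1))\mu^{3/2}}.$$

The random variable in (C7) is nonnegative when $Z\le1$, and it is always at least $-2\|W\|_\infty^2$. Hölder's inequality now proves (C6).

Finally, let $n(\kappa)=\mathbb E\sin^2\varphi_*(0)$. Using $\varphi_*$ as a trial profile gives $e_*(\kappa+s)\le e_*(\kappa)-s\,n(\kappa)$ for all real $s$. Taking $s=\kappa$ and $s=1$ yields

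$$\frac{e_*(2\kappa)-e_*(\kappa)}{|\kappa|}\le n(\kappa)\le-e_*(\kappa+1).$$

So $\ln n(\kappa)\sim-c_0|\kappa|^{3/2}$ as $\kappa\to-\infty$. Part (d) follows from $n/2\le1-m_*\le n$ and $q_*(\kappa)+m_*(\kappa)^2=n(-\kappa)$. ∎

## APPENDIX D: DERIVATION OF THE SCALING LIMIT

### 1. Energy bounds

Measure distance from the origin in units of $\xi$. The origin is $o$ in Theorem 3(a) and the left end in Theorem 3(b). Let $B_\eta$ interpolate the partial sums of $\xi b_i$.

Up to $O(\xi\eta)=o(1)$, these are the partial sums of $4\xi g(u_i)$. Moreover,

$$4\xi^2\,\mathbb Eg(u_i)\to\kappa,\qquad16\xi^3\operatorname{Var}g(u_i)\to1.$$

Donsker's theorem gives $B_\eta\to B$ in law. By Doob's inequality, the oscillations $\omega_J$ of $B_\eta$ have bounded fourth moments. Also $a_i\to2$ uniformly.

For a scaled interval $J$, define

$$X_J=\xi\sum_{i/\xi\in J}\langle H_i-hS_{zi}\rangle,\qquad K_J=\xi\sum_{i/\xi\in J}k_i.$$

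By (A2), the total variation of $\langle\Pi_i\rangle$ on $J$ is at most $C\sqrt{K_J}$, for bounded $|J|$. Summation by parts gives

$$X_J\ge K_J-C(1+\omega_J^2).\tag{D1}$$

For a smooth profile, consider the product state $\bigotimes_i|\varphi(i/\xi)\rangle$. By (2), it satisfies $X_J\to\mathcal E_J[\varphi]$ whenever $B_\eta\to B$ uniformly.

When $L/\xi\to\infty$, divide the chain into blocks of scaled length $\lambda$. In each block, use the best of a finite family of smooth profiles vanishing near its ends. The connecting bonds cost nothing. Enlarging the family to a dense one and then letting $\lambda\to\infty$, we obtain from (C2)

$$\limsup\ \xi^2[E_0]_D/L\le e_*.$$

Average over the tilings of the chain by unit windows, bounding the two incomplete windows by (D1). For the random origin this gives

$$\limsup\mathbb EX_{[0,1]}\le e_*,\qquad\limsup\mathbb EK_J<\infty\ \text{ for bounded }J.\tag{D2}$$

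Here and below we discard the event, of vanishing probability, that a window leaves the chain.

### 2. Limits of low-energy states

Consider the reduced density matrix of $n$ distinct sites in $J$. Moving one site to a free position at scaled distance $d$ amounts to a swap. By (A1), it changes the matrix by at most $2\sqrt{2dK_J}$ in trace norm. These matrices are thus asymptotically equicontinuous when $K_J$ is bounded.

**Lemma 2.** Take a deterministic sequence with $B_\eta\to B$ locally uniformly and each $K_J$ bounded. Suppose all reduced density matrices converge locally uniformly to functions $\rho(x_1,\dots,x_n)$ of the scaled positions. Then there is a unique probability measure $\nu$ on locally $H^1$ paths $P(x)$ of rank-one projectors on $\mathbb C^3$ such that

$$\rho(x_1,\dots,x_n)=\int P(x_1)\otimes\cdots\otimes P(x_n)\,d\nu.\tag{D3}$$

Moreover, $\liminf X_J\ge\int\mathcal F_J[P]\,d\nu$, where, with the Hilbert-Schmidt norm,

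$$\mathcal F_J[P]=\int_J\big(\|P'\|^2-\gamma\operatorname{Tr}S_zP\big)dx-\int_J\operatorname{Tr}(\Pi\,P\otimes P)\,dB.$$

*Proof.* We use the quantum de Finetti theorem [19]: a consistent family of states supported on the symmetric subspaces of $(\mathbb C^D)^{\otimes n}$, $n\ge1$, is a mixture of tensor powers of pure states, with a unique mixing measure.

Fix $x_1,\dots,x_p$, and repeat this list $n$ times as the argument of $\rho$. By (A1), any swap of two factors at the same point has expectation one. The theorem therefore applies with $D=3^p$.

The same swap expectation forces each one-spin marginal of almost every pure state in the mixture to have purity one. These states are thus products $P(x_1)\otimes\cdots\otimes P(x_p)$. Uniqueness makes their laws consistent, so they define a process on a countable dense set.

We have $1-\operatorname{Tr}P(x)P(y)=\frac12\|P(x)-P(y)\|^2$. For any partition of $J$ by points of that set, (A1) gives

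$$\int\sum_l\frac{\|P(x_{l+1})-P(x_l)\|^2}{x_{l+1}-x_l}\,d\nu\le2\liminf K_J.$$

The sum increases under refinement. By monotone convergence, almost every path extends to an $H^1$ path, and $\iint_J\|P'\|^2dx\,d\nu\le2\liminf K_J$. Continuity extends (D3) to all points.

Since $a_i\to2$, this bounds the swap part of $X_J$. The field term converges by (D3). Finally, $\langle\Pi_i\rangle$ converges uniformly, with bounded total variation, to $\int\operatorname{Tr}(\Pi\,P\otimes P)\,d\nu$. Summation by parts gives convergence of the noise term. ∎

### 3. Reduction to one angle

Let $P$ be a rotation of $|\varphi\rangle\langle\varphi|$, and put $\mathbf s=\operatorname{Tr}\mathbf SP$. Then $|\mathbf s|=\cos\varphi$ and $\operatorname{Tr}(\Pi\,P\otimes P)=\sin^2\varphi$.

In the Cartesian basis, $\operatorname{Re}P$ has eigenvalues $(1\pm\sin\varphi)/2$ and $0$. The matrix $\operatorname{Im}P$ is antisymmetric and dual to $\mathbf s/2$. The distance between ordered spectra is at most the Hilbert-Schmidt distance between the matrices. Thus $\varphi$ is a Lipschitz function of $P$, and

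$$\|P'\|^2=\|\operatorname{Re}P'\|^2+\tfrac12|\mathbf s'|^2\ge\tfrac12\big((\sin\varphi)'\big)^2+\tfrac12\big((\cos\varphi)'\big)^2=\tfrac12\varphi'^2.$$

It follows that

$$\mathcal F_J[P]\ge\mathcal E_J[\varphi].\tag{D4}$$

Suppose equality holds and $\varphi$ is a minimizer. If $0<\varphi<\pi/2$, the eigenvalues of $\operatorname{Re}P$ are distinct, so equality forces its eigenvectors to be constant. The vector $\mathbf s$ lies along its kernel and never vanishes, so it has a constant direction. Otherwise $\varphi$ is constant, by Appendix C.2, and equality gives $P'=0$.

In both cases,

$$P(x)=R\,|\varphi(x)\rangle\langle\varphi(x)|\,R^{-1}\tag{D5}$$

for a single spin rotation $R$. For $\gamma>0$, equality also forces $s_z=\cos\varphi$.

### 4. Proof of Theorem 3

**(a)** By (D2) and equicontinuity, the joint laws of $B_\eta$, the reduced density matrices, and the $K_J$ for integer intervals are tight. Pass to a subsequence and use Skorokhod's representation, so that they converge almost surely.

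Apply Lemma 2 to each realization and sample $P$ from $\nu$. The law of $(B,P)$ is shift invariant, because $o$ is uniform and $L/\xi\to\infty$. The negative part of $X_{[0,1]}$ is uniformly integrable by (D1). Fatou's lemma, (D2) and (D4) give

$$e_*\ge\mathbb E\mathcal F_{[0,1]}[P]\ge\mathbb E\mathcal E_{[0,1]}[\varphi]\ge e_*.$$

Hence $\varphi=\varphi_*$, and (D5) holds. Since $\varphi_*$ is a function of $B$, it is the same for $\nu$-almost every path. Equations (2) and (D3) now give (5), and for $\gamma>0$ they give $\langle S_{zi}\rangle\to\cos\varphi_*(x)$. The limit does not depend on the subsequence.

Boundedness gives convergence of $m_A$ and of the first term in $q$. For the second term, approximate $\cos\varphi_*(0)$ in $L^1$ by a bounded continuous function of $B$ on a bounded window. The convergence above is joint with $B_\eta$. Away from the ends, the law of the noise around a given site does not depend on that site. It follows that

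$$\frac1L\sum_i\big|[\langle S_{zi}\rangle]_D-m_*\big|\to0,$$

and so $q\to q_*$.

**(b)** We may assume that $B_\eta\to B$ almost surely on $[0,\lambda]$. Product trial states give $\limsup X_{[0,\lambda]}\le E_\lambda$, so $K_{[0,\lambda]}$ is bounded by (D1). By Lemma 2 and (D4), every subsequential limit $\nu$ is supported on paths (D5) with $\varphi=\varphi_\lambda$.

In the chosen state, the $z$ component of the total spin equals $S\ge0$. The mean square of its transverse component is $S=o(L^2)$. By (D3), $\lambda^{-1}\int\mathbf s\,dx$ therefore equals $(\lim S/L)\,\hat z$ for $\nu$-almost every path. Together with (D5), this gives $\mathbf s(x)=\cos\varphi_\lambda(x)\,\hat z$ and the limit of $S/L$.

The limit $\lambda\to\infty$ follows from Theorem 2(b), with the second term of $q$ treated as in part (a). ∎
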